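\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\im}{\sqrt{-1}}
\newcommand{\A}{\mathbb{C}\langle x,u\rangle}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\frBM}{\sigma_0^{\mathrm{frBM}}}

\begin{document}

\title[The free martingale problem by removing the drift]{The free martingale problem for unitary processes: \\ \small a short solution by removing the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ueda's theorem on the free martingale problem attached to the rate function of the unitary Brownian motion. Multiplying the given process by the solution of an ordinary differential equation turns it into a free unitary Brownian motion, and the theorem follows from the product rule. The drift need not be bounded, so the result applies to every continuous tracial state of finite rate.
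\end{abstract}

\maketitle

\section{Introduction}

The matrix liberation process was introduced by Ueda \cite{U1,U2} as a random matrix model of Voiculescu's liberation process \cite{V}, with the aim of comparing orbital free entropy with free mutual information. Adapting the method of Biane--Capitaine--Guionnet \cite{BCG}, he proved large deviation upper bounds for this process and for the unitary Brownian motion that drives it. In the unitary case the rate function $I$ is defined on the distributions $\varphi$ of continuous unitary processes $u(t)=(u_1(t),\dots,u_n(t))$.

The third paper \cite{U3} of that series studies the states with $I(\varphi)<+\infty$. Such a state satisfies a weak evolution equation involving an adapted, self-adjoint, square-integrable drift $\xi$. The \emph{free martingale problem} is to pass from this weak equation to the free stochastic differential equation (free SDE)
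\begin{equation}\label{SDE}
du_i(t)=\im\,\big(db_i(t)+\xi_i(t)\,dt\big)u_i(t)-\frac12u_i(t)\,dt,\qquad i=1,\dots,n,
\end{equation}
where $b$ is an $n$-dimensional free Brownian motion for the filtration of $\varphi$. The main theorem of \cite{U3} (Theorem 4.12, with Proposition 4.11 and Corollary 4.13) does this when $\xi$ is locally bounded in operator norm.

The proof in \cite{U3} builds $b$ as a stochastic integral against a non-commutative martingale, as in Jekel--Kemp--Nikitopoulos \cite{JKN}. It then computes the covariance of $b$, proves self-adjointness, and obtains $L^4$-estimates from the Burkholder--Gundy inequality of Pisier--Xu \cite{PX}. An argument of Dabrowski \cite{D} based on the Burgers equation shows that $b$ is bounded, and the free L\'evy characterization of \cite{BCG} concludes. We know of no other proof.

None of these steps is needed if one removes the drift first. We solve the ordinary differential equation
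\[
g_i'(t)=-\im\,u_i(t)^*\xi_i(t)u_i(t)\,g_i(t),\qquad g_i(0)=1,
\]
and put $v_i(t):=u_i(t)g_i(t)$. The weak equation describes how the distribution changes as we vary the time at which $u$ is continued by a free unitary Brownian motion. The motion of $g$ cancels this change exactly. Hence $v$ is a free unitary Brownian motion whose increments are free from the past, and the product rule for $u=vg^*$ gives \eqref{SDE}. From free stochastic calculus we use only the It\^o isometry and Biane's construction \cite{B} of the free unitary Brownian motion.

Since $g$ is unitary however large $\xi$ is, the argument only requires $\int_0^T\Vert\xi(t)\Vert_2\,dt<+\infty$ for all $T$. It therefore also solves the problem for all states of finite rate, which is the form in which it is posed in the introduction of \cite{U3}.

Two ingredients have classical models. The factorization of a Lie group valued semimartingale into a martingale and a process of finite variation is found in Hakim-Dowek--L\'epingle \cite{HL}; see also Karandikar \cite{K}. Moving two time variables alternately along a fine division is the usual device in duality arguments for martingale problems \cite[Section 4.4]{EK}. Our contribution is the observation that this factorization can be verified directly from the weak equation, before any driving noise is known to exist.

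Section \ref{S2} fixes the framework, and Section \ref{S3} solves the martingale problem. Section \ref{S4}, which is not used in that solution, treats states of finite rate.

\section{Preliminaries on unitary processes}\label{S2}

The framework is that of \cite{U3}. Products, adjoints and stochastic integrals of $n$-tuples are always taken componentwise, and a tuple is called unitary or self-adjoint if its components are.

\subsection{Continuous tracial states}

Let $\A$ be the universal unital $*$-algebra generated by self-adjoint elements $x_j$, $j\geq1$, and unitaries $u_i(t)$, $1\leq i\leq n$, $t\geq0$. Let $\A_t$ be the unital $*$-subalgebra generated by the $x_j$ and the $u_i(s)$ with $s\leq t$. We fix a tracial state $\varphi$ on the universal $C^*$-completion of $\A$ subject to $\Vert x_j\Vert\leq R$. We assume that $\varphi$ is \emph{continuous}, that is, $t\mapsto u(t)$ is continuous for the $L^2$-norm $\Vert\cdot\Vert_2$ of $\varphi$.

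Let $M$ and $M_t$ be the von Neumann algebras generated by $\A$ and $\A_t$ in the GNS representation. A process $\zeta$ is \emph{adapted} if $\zeta(t)\in L^2(M_t)^n$ for all $t$. Continuity, measurability and integrals refer to $\Vert\cdot\Vert_2$, whereas \emph{bounded} refers to the operator norm.

In any tracial $W^*$-algebra, if $a_k$ is a bounded sequence with $\Vert a_k-a\Vert_2\to0$, then
\begin{equation}\label{strong}
\Vert(a_k-a)\zeta\Vert_2\to0\quad\text{and}\quad\Vert\zeta(a_k-a)\Vert_2\to0\qquad\text{for every }\zeta\in L^2.
\end{equation}
We call a path $h$ \emph{absolutely continuous} if it is locally bounded and $h(t)=h(0)+\int_0^th'(s)\,ds$ with a locally integrable $L^2$-valued function $h'$. By \eqref{strong}, products of such paths are absolutely continuous and obey the Leibniz rule.

\subsection{Free Brownian motions}

An \emph{$n$-dimensional free Brownian motion} for a filtration is an adapted self-adjoint process $b$ with $b(0)=0$ such that, for $r<s$, the tuple $b(s)-b(r)$ is a free semicircular family of variance $s-r$ and is free from the algebra at time $r$. For an adapted, locally square-integrable $\alpha$, the integral $\int_0^tdb\,\alpha$ is a martingale and satisfies the It\^o isometry
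\[
\Big\Vert\int_r^sdb(t)\,\alpha(t)\Big\Vert_2^2=\int_r^s\Vert\alpha(t)\Vert_2^2\,dt .
\]
For continuous $\alpha$ it is the $L^2$-limit of left Riemann sums; see \cite{BS}. The next lemma records two elementary consequences.

\begin{lemma}\label{calculus}
Let $b$ be a free Brownian motion for some filtration, and let all processes below be adapted to that filtration.
\begin{itemize}
\item[(1)] Let $m$ be locally bounded with $dm=db\,\alpha+\beta\,dt$, where $\alpha$ is continuous and $\beta$ is locally integrable. If $h$ is absolutely continuous, then
\[
d(mh)=db\,\alpha h+(\beta h+mh')\,dt .
\]
\item[(2)] Let $e^{-t/2}y(t)$ be continuous and unitary, and let $dz=\im\,db\,y$. Then, as the mesh of the division $r=t_0<\dots<t_l=s$ tends to $0$,
\[
-\im\sum_{k=1}^l\big(z(t_k)-z(t_{k-1})\big)y(t_{k-1})^{-1}\longrightarrow b(s)-b(r)\quad\text{in }L^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
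(1) For $p<q$ we have
\[
m(q)h(q)-m(p)h(p)=\int_p^qdb(t)\,\alpha(t)h(p)+\int_p^q\big(\beta(t)h(p)+m(q)h'(t)\big)\,dt .
\]
Sum over a division and let its mesh tend to $0$, using \eqref{strong}, the isometry and dominated convergence.

(2) By the isometry, the squared distance between the two sides equals $\sum_k\int_{t_{k-1}}^{t_k}\Vert y(t)y(t_{k-1})^{-1}-1\Vert_2^2\,dt$, which tends to $0$.
\end{proof}

Take an $n$-dimensional free Brownian motion $\tb$ in another algebra, and let $(\tM,\tphi)$ be the tracial free product of $(M,\varphi)$ and $W^*(\tb)$. We use the following result of Biane \cite[Section 2]{B}. The equation
\begin{equation}\label{fubm}
d\tu(t)=\im\,d\tb(t)\,\tu(t)-\frac12\tu(t)\,dt,\qquad\tu(0)=1,
\end{equation}
has a continuous unitary solution adapted to the filtration of $\tb$, the \emph{free unitary Brownian motion}. For $r<s$, the increment $\tu(s)\tu(r)^*$ is $*$-free from $\{\tu(t);\,t\leq r\}$ and has the $*$-distribution of $\tu(s-r)$. Moreover $\tphi(\tu_i(t))=e^{-t/2}$.

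For $\zeta,\theta\in L^2(\tM)^n$ we write $\langle\zeta,\theta\rangle:=\sum_i\tphi(\zeta_i\theta_i)$.

\subsection{Interpolating states and derivations}

For $t\geq0$, define a unital $*$-homomorphism $\Pi^t:\A\to\tM$ by
\[
\Pi^t(x_j):=x_j,\qquad\Pi^t(u(s)):=\tu((s-t)\vee0)\,u(s\wedge t),
\]
and put $\varphi^t:=\tphi\circ\Pi^t$. For a self-adjoint $\zeta\in L^2(M_t)^n$, let $D^t_\zeta:\A\to L^2(\tM)$ be the $*$-preserving linear map determined by $D^t_\zeta(ac)=D^t_\zeta(a)\Pi^t(c)+\Pi^t(a)D^t_\zeta(c)$ and
\[
D^t_\zeta x_j:=0,\qquad
D^t_\zeta u(s):=\begin{cases}\im\,\tu(s-t)\,\zeta\,u(t)&(t\leq s),\\ 0&(t>s).\end{cases}
\]
In the notation of \cite{U3}, $D^t_{\xi(t)}$ is $\Pi^t\circ D_{\xi(t)}$.

Finally, fix a distribution $\sigma_0$ of $x=(x_j)_{j\geq1}$. Let $\frBM$ be the state under which $x$ has distribution $\sigma_0$, while $u$ is distributed as $\tu$ and is $*$-free from $x$.

\section{The free martingale problem}\label{S3}

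In this section $\xi:[0,+\infty)\to L^2(M)^n$ is a measurable, adapted, self-adjoint process with the following two properties.
\begin{itemize}
\item[(A)] $\int_0^T\Vert\xi(t)\Vert_2\,dt<+\infty$ for all $T>0$.
\item[(B)] For all $T>0$ and $a\in\A$,
\[
\varphi^T(a)=\frBM(a)+\int_0^T\tphi\big(D^t_{\xi(t)}a\big)\,dt .
\]
\end{itemize}
Condition (B) is condition (B) of \cite[Section 4]{U3}, and (A) is weaker than the local boundedness assumed there. By continuity (B) also holds for $T=0$. Taking $a=u_i(0)$ gives $\varphi(u_i(0))=1$, so $u(0)=1$ in $M^n$. We put
\[
\eta(t):=u(t)^*\xi(t)u(t),
\]
which is again adapted, self-adjoint and locally integrable.

\begin{lemma}\label{ode}
There is an adapted, absolutely continuous, unitary process $g$ with $g(0)=1$ and $g'=-\im\,\eta g$.
\end{lemma}

\begin{proof}
For a self-adjoint step function $\zeta:[0,T]\to M^n$, the equation $g_\zeta'=-\im\,\zeta g_\zeta$, $g_\zeta(0)=1$, is solved by a product of unitary exponentials. If $\theta$ is another such function, then $(g_\theta^*g_\zeta)'=\im\,g_\theta^*(\theta-\zeta)g_\zeta$, whence
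\[
\Vert g_\zeta(t)-g_\theta(t)\Vert_2=\Vert g_\theta(t)^*g_\zeta(t)-1\Vert_2\leq\int_0^t\Vert\zeta(s)-\theta(s)\Vert_2\,ds .
\]
Thus, as $\zeta\to\eta$ in $L^1([0,T];L^2(M)^n)$, the $g_\zeta$ converge uniformly in $\Vert\cdot\Vert_2$ to a unitary process $g$. The integral form of the equation passes to the limit by \eqref{strong} and dominated convergence. The same inequality shows that $g(t)$ depends only on $\eta|_{[0,t]}$, and not on $T$ or the approximation. On $[0,t]$ we may take $\zeta$ with values in $M_t^n$, so $g(t)\in M_t^n$.
\end{proof}

Our test functions are $F(W):=\tphi(P(W))$, where $W\in\tM^n$ is unitary and $P$ is a \emph{monomial over $M_p$}, that is, a product of letters $W_i$, $W_i^*$ and coefficients from $M_p$. Define $\nabla F(W)\in\tM^n$ by
\[
\nabla_iF(W):=\im\sum_{P=P_1W_iP_2}P_2(W)P_1(W)W_i-\im\sum_{P=P_1W_i^*P_2}W_i^*P_2(W)P_1(W).
\]
If we differentiate $P(W)$ by the Leibniz rule in the direction $\im\,W\zeta$, with $\zeta=\zeta^*$ and the coefficients held fixed, then the trace of the result is $\langle\nabla F(W),\zeta\rangle$. Being a polynomial, $\nabla F$ is bounded and $\Vert\cdot\Vert_2$-continuous on unitary tuples. For a unitary $k\in M^n$, the definition also gives
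\begin{equation}\label{shift}
\nabla\big[F(\,\cdot\,k)\big](W)=k\,\nabla F(Wk)\,k^* .
\end{equation}

\begin{lemma}\label{weak}
Let $0\leq p<q\leq s$ and $w(t):=\tu(s-t)u(t)$. If $F$ is given by a monomial $P$ over $M_p$, then
\[
F(w(q))-F(w(p))=\int_p^q\langle\nabla F(w(t)),\eta(t)\rangle\,dt .
\]
\end{lemma}

\begin{proof}
First let the coefficients come from $\A_p$, and put $a:=P(u(s))\in\A$. For $p\leq t\leq q$ we have $\Pi^t(a)=P(w(t))$. For $p<t\leq q$ the map $D^t_{\xi(t)}$ kills the coefficients and sends $u(s)$ to $\im\,w(t)\eta(t)$. So the identity is the difference of (B) at $T=q$ and at $T=p$.

By Kaplansky's density theorem, every element of $M_p$ is the $\Vert\cdot\Vert_2$-limit of a bounded sequence from $\A_p$. Both sides pass to such limits by (A) and dominated convergence.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{key}
Put $v(t):=u(t)g(t)$. For $r<s$, the increment $v(s)v(r)^*$ is $*$-free from $M_r$ and has the $*$-distribution of $\tu(s-r)$.
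\end{proposition}

\begin{proof}
Let $F$ be given by a monomial $P$ over $M_r$, let $w(t):=\tu(s-t)u(t)$, and put
\[
G(t,t'):=g(t')\,\nabla F\big(w(t)g(t')\big)\,g(t')^*,\qquad t,t'\in[r,s].
\]
This function is uniformly continuous in $\Vert\cdot\Vert_2$. Let $r\leq p<q\leq s$. Since $g$ is adapted, $W\mapsto P(Wg(p))$ is a monomial over $M_p$. Lemma \ref{weak} and \eqref{shift} therefore give
\[
F\big(w(q)g(p)\big)-F\big(w(p)g(p)\big)=\int_p^q\langle G(t,p),\eta(t)\rangle\,dt .
\]
On the other hand $g'=-\im\,g\,(g^*\eta g)$, so the Leibniz rule gives
\[
F\big(w(q)g(q)\big)-F\big(w(q)g(p)\big)=-\int_p^q\langle G(q,t),\eta(t)\rangle\,dt .
\]
Add these two identities and sum over the intervals $[p,q]$ of a division of $[r,s]$ of mesh at most $\delta$. We obtain
\[
\big|F(w(s)g(s))-F(w(r)g(r))\big|\leq
\sup_{\substack{r\leq p\leq t\leq q\leq s\\ q-p\leq\delta}}\Vert G(t,p)-G(q,t)\Vert_2\int_r^s\Vert\eta(t)\Vert_2\,dt ,
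\]
and the right-hand side tends to $0$ with $\delta$. Hence $F(v(s))=F(\tu(s-r)v(r))$.

As $v(r)\in M_r^n$, we may replace $P(W)$ by $P(Wv(r)^*)$. This yields
\[
\varphi\big(P(v(s)v(r)^*)\big)=\tphi\big(P(\tu(s-r))\big)
\]
for every monomial $P$ over $M_r$. Since $\tu(s-r)$ is $*$-free from $M_r$, the assertion follows.
\end{proof}

\begin{corollary}\label{noise}
There is an $n$-dimensional free Brownian motion $b$ for the filtration $(M_t)_{t\geq0}$ such that $dv=\im\,db\,v-\frac12v\,dt$.
\end{corollary}

\begin{proof}
Let $r=t_0<\dots<t_l=s$. By Proposition \ref{key} and the associativity of freeness, $M_r$ and the $l$ tuples $v(t_k)v(t_{k-1})^*$ form a $*$-free family. This has two consequences. First, the algebra
\[
N_{r,s}:=W^*\big(v(q)v(p)^*;\ r\leq p\leq q\leq s\big)\subset M_s
\]
is free from $M_r$. Second, since $v(0)=1$, the processes $v$ and $\tu$ have the same $*$-distribution. So there is a trace-preserving $*$-isomorphism $\Phi:W^*(\tu)\to W^*(v)$ with $\Phi(\tu(t))=v(t)$.

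By \eqref{fubm} and Lemma \ref{calculus}(1), $\widetilde y(t):=e^{t/2}\tu(t)$ satisfies $d\widetilde y=\im\,d\tb\,\widetilde y$. By Lemma \ref{calculus}(2), $\tb(s)-\tb(r)$ is then the $L^2$-limit of the sums
\[
-\im\sum_{k=1}^l\big(\widetilde y(t_k)\widetilde y(t_{k-1})^{-1}-1\big),
\]
whose components lie in $\Phi^{-1}(N_{r,s})$. Being bounded, the components of $\tb(s)-\tb(r)$ lie in that algebra too. Thus $b(t):=\Phi(\tb(t))$ is well defined and distributed as $\tb$, and $b(s)-b(r)\in N_{r,s}^n$. Hence $b$ is a free Brownian motion for $(M_t)_{t\geq0}$. The integrals in \eqref{fubm} are $L^2$-limits of Riemann sums, so $\Phi$ carries \eqref{fubm} to the stated equation.
\end{proof}

We arrive at the main theorem. For locally bounded $\xi$ it is \cite[Proposition 4.11, Theorem 4.12 and Corollary 4.13]{U3}.

\begin{theorem}\label{main}
Assume {\rm(A)} and {\rm(B)}, and put
\[
y(t):=e^{t/2}u(t),\qquad z(t):=y(t)-\im\int_0^t\xi(s)y(s)\,ds .
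\]
Then $z$ is a martingale, and the stochastic integral
\begin{equation}\label{bformula}
b(t)=-\im\int_0^tdz(s)\,y(s)^{-1}
\end{equation}
exists as an $L^2$-limit of left Riemann sums. It is an $n$-dimensional free Brownian motion for the filtration $(M_t)_{t\geq0}$. With this $b$, the process $u$ satisfies the free SDE \eqref{SDE}, and
\[
dy_i(t)=\im\,\big(db_i(t)+\xi_i(t)\,dt\big)y_i(t),\qquad i=1,\dots,n.
\]
\end{theorem}

\begin{proof}
Let $b$ be as in Corollary \ref{noise}. We have $u=vg^*$, $(g^*)'=\im\,g^*\eta$ and $u\eta=\xi u$. Lemma \ref{calculus}(1) gives
\[
du=\im\,db\,vg^*-\frac12vg^*\,dt+\im\,vg^*\eta\,dt=\im\,db\,u-\frac12u\,dt+\im\,\xi u\,dt ,
\]
which is \eqref{SDE}. The same lemma with $h(t)=e^{t/2}$ gives the equation for $y$. That equation says $z(t)=1+\im\int_0^tdb\,y$. Hence $z$ is a martingale, and \eqref{bformula} follows from Lemma \ref{calculus}(2).
\end{proof}

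\section{States of finite rate}\label{S4}

For $a\in\A$, let $\Gamma_ta\in L^2(M_t)^n$ be determined by
\[
\langle\Gamma_ta,\zeta\rangle=\tphi(D^t_\zeta a)\qquad\text{for all self-adjoint }\zeta\in L^2(M_t)^n .
\]
By the trace property, $\Gamma_ta$ is the conditional expectation onto $M_t$ of a bounded, piecewise continuous function of $t$. It is the tuple $(E_t^{\varphi^t}(\mathfrak D_{t,i}a))_{i=1}^n$ of \cite{U3}, and $\Gamma_t(a^*)=(\Gamma_ta)^*$. With $\ell_T(a):=\varphi^T(a)-\frBM(a)$, the rate function of \cite{U2,U3} is
\[
I(\varphi)=\sup_{T>0}\ \sup_{a=a^*\in\A}\Big\{\ell_T(a)-\frac12\int_0^T\Vert\Gamma_ta\Vert_2^2\,dt\Big\}.
\]

The next lemma is due to Ueda \cite[Theorem 3.12]{U3}, after \cite[Theorem 5.2]{BCG}. We include his argument in condensed form to keep the paper self-contained.

\begin{lemma}\label{riesz}
If $I(\varphi)<+\infty$, then {\rm(B)} holds for an adapted self-adjoint process $\xi$ with $I(\varphi)=\frac12\int_0^\infty\Vert\xi(t)\Vert_2^2\,dt$.
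\end{lemma}

\begin{proof}
Let $\mathcal H_T$ be the Hilbert space of adapted elements of $L^2([0,T];L^2(M)^n)$. We first show that the functions $\Gamma a:t\mapsto\Gamma_ta$ with $a\in\A_T$ are dense in $\mathcal H_T$. For $p<q\leq T$ and $c\in\A_p$, take
\[
a:=-\im\,\big(y_i(q)y_i(p)^{-1}-1\big)c .
\]
If $t\leq p$, then $D^t_\zeta$ kills $u_i(q)u_i(p)^*$, so
\[
D^t_\zeta a=-\im\,\big(e^{(q-p)/2}\tu_i(q-t)\tu_i(p-t)^*-1\big)D^t_\zeta c .
\]
The factor in parentheses is centered and free from $N:=W^*(M,\tu(s);\,s\leq p-t)$, while $D^t_\zeta c\in L^2(N)$. So the trace is $0$. If $p<t\leq q$, then
\[
D^t_\zeta a=e^{(q-p)/2}\tu_i(q-t)\zeta_iu_i(t)u_i(p)^*c ,
\]
whose trace is $\varphi(\zeta_iy_i(t)y_i(p)^{-1}c)$. If $t>q$, then $D^t_\zeta a=0$. Therefore
\[
\Gamma_ta=\mathbf 1_{(p,q]}(t)\,y_i(t)y_i(p)^{-1}c\,\mathbf e_i ,
\]
where $\mathbf e_i$ is the $i$th coordinate vector. Summing over a fine division of $(r,s]$, we approximate $\mathbf 1_{(r,s]}\,c\,\mathbf e_i$ for any $r<s\leq T$ and $c\in\A_r$. These step functions are total in $\mathcal H_T$, which proves the density. Taking real parts, the $\Gamma a$ with $a=a^*\in\A_T$ are dense in the self-adjoint part of $\mathcal H_T$.

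Replacing $a$ by its real multiples in the definition of $I$ gives $\ell_T(a)^2\leq2I(\varphi)\Vert\Gamma a\Vert_{\mathcal H_T}^2$ for all $a=a^*\in\A$. By the Riesz representation theorem there is a self-adjoint $\xi_T\in\mathcal H_T$ with
\[
\ell_T(a)=\int_0^T\langle\Gamma_ta,\xi_T(t)\rangle\,dt,\qquad a\in\A .
\]
If $T<T'$ and $a\in\A_T$, then $\ell_T(a)=\ell_{T'}(a)$ and $\Gamma_ta=0$ for $t>T$. By density, $\xi_{T'}=\xi_T$ almost everywhere on $[0,T]$. So the $\xi_T$ are restrictions of one process $\xi$, which satisfies (B). Completing the square and using density again, the inner supremum in $I(\varphi)$ equals $\frac12\int_0^T\Vert\xi(t)\Vert_2^2\,dt$.
\end{proof}

A square-integrable drift satisfies (A). Theorem \ref{main} therefore gives the following, with no boundedness assumption.

\begin{corollary}
Let $\varphi$ be a continuous tracial state with $I(\varphi)<+\infty$. Then there are an adapted self-adjoint process $\xi$ and an $n$-dimensional free Brownian motion $b$ for $(M_t)_{t\geq0}$ such that $u(0)=1$, the free SDE \eqref{SDE} holds in $L^2(M)$, and
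\[
I(\varphi)=\frac12\int_0^\infty\Vert\xi(t)\Vert_2^2\,dt .
\]
\end{corollary}

\end{document}
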